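\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Virtually free groups with cyclic relation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all finitely generated presentations that have a cyclic relation module and define a virtually free group with abelian finite subgroups. Apart from the obvious one-relator presentations, they form an explicit family whose simplest members are the recent examples of Bartholdi, Bridson, Mikhailov and Nicholson. Every member needs exactly two relators, and so has a relation gap, and every member gives a counterexample to Wall's D2 problem.
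\end{abstract}
\maketitle

Consider a presentation $G=F/R$ with $F$ free of finite rank. Conjugation makes $R_{\ab}=R/[R,R]$ into a $\Z G$-module, the \emph{relation module}. The least number $d_{\Z G}(R_{\ab})$ of generators of this module is at most the least number $d_F(R)$ of normal generators of $R$, and the presentation has a \emph{relation gap} if the inequality is strict.

Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN} showed that, for coprime $p,q\ge2$, the presentation
\begin{equation}\label{eq:bbmn}
\langle x,t\mid x^{pq},[x^p,tx^qt^{-1}]\rangle
\end{equation}
has $d_{\Z G}(R_{\ab})=1$ and $d_F(R)=2$. Here $[u,v]=uvu^{-1}v^{-1}$. These groups are virtually free, and their finite subgroups are abelian. Ivanov \cite{Iv} has since found an example of a different kind, an HNN extension of $\mathrm{GL}(2,3)$.

We enlarge the family \eqref{eq:bbmn} and prove that the enlarged family is the complete list of such examples among virtually free groups with abelian finite subgroups. A \emph{staircase} for an integer $N\ge1$ is a sequence $(p_1,q_1),\dots,(p_n,q_n)$, with $n\ge0$, of pairs of divisors of $N$ such that
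\[
p_i,q_i>1,\qquad \gcd(p_i,q_i)=1,\qquad p_{i+1}\mid p_i,\qquad q_i\mid q_{i+1}.
\]
Given distinct members $x,t$ of a basis of $F$, a staircase defines the normal subgroup
\begin{equation}\label{eq:R}
R=\ncl{\,x^N,\ [x^{N/p_1},tx^{N/q_1}t^{-1}],\ \dots,\ [x^{N/p_n},tx^{N/q_n}t^{-1}]\,}.
\end{equation}
When $n=0$ the letter $t$ is not needed, and $F$ may have rank one. The presentations \eqref{eq:bbmn} are those of rank two with $n=1$ and $N=p_1q_1$.

\begin{theorem}\label{thm:main}
Let $F$ be a free group of finite rank, let $R\ne1$ be a normal subgroup, and put $G=F/R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $R$ has the form \eqref{eq:R}. Then $G$ is virtually free with cyclic finite subgroups, and $R_{\ab}$ is cyclic. If $n\ge1$, then $G$ is not a one-relator group and $d_F(R)=2$.
\item Conversely, suppose that $G$ is virtually free with abelian finite subgroups, and that $R_{\ab}$ is cyclic. Then $R$ has the form \eqref{eq:R} for some basis of $F$ and some staircase.
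\end{enumerate}
\end{theorem}

The proof of (i) gives an explicit word that generates the relation module, and it uses no Fox calculus. The word is modelled on the relators of one-relator groups with centre \cite{MPS,Pi}. The proof of (ii) combines Stallings' theorem on lower central series \cite{St65} with his folds \cite{St83}. The graphs of groups that arise resemble those in Levitt's description of two-generator generalised Baumslag--Solitar groups \cite{Le}.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Put $y=txt^{-1}$ and $b_i=y^{N/q_i}$. In any quotient of $F/\ncl{x^N}$, write $A_i=\langle x^{N/p_i}\rangle$ and $B_i=\langle b_i\rangle$ for $1\le i\le n$, and put $A_{n+1}=B_0=1$.

Consider the circle of groups with vertex groups
\begin{equation}\label{eq:circle}
\langle x\rangle,\quad A_1\times B_1,\quad\dots,\quad A_n\times B_n
\end{equation}
and edge groups $A_{i+1}\times B_i$ for $0\le i\le n$, where $x$ and $y$ have order $N$. The last edge carries the stable letter $t$, which identifies $B_n$ with a subgroup of $\langle x\rangle$. In the fundamental group, the edge relations express the generators of each $A_i$ and $B_i$ as powers of $x$ and $y$. Eliminating those generators leaves the relators in \eqref{eq:R}. So $G$ is the free product of this fundamental group with a free group. The groups \eqref{eq:circle} are finite cyclic, so $G$ is virtually free and its finite subgroups are cyclic. This finishes the case $n=0$, and we now assume that $n\ge1$.

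By a theorem of Newman \cite{Ne}, centralisers of nontrivial elements in one-relator groups with torsion are cyclic. We apply this as in \cite{BBMN}. There is a homomorphism $G\to(\Z/N)\wr\Z$ taking $x$ and $t$ to the standard generators. It shows that $A_1\ne1$, and it maps $\langle x,b_1\rangle$ onto the noncyclic group $\Z/N\times\Z/q_1$. Since $\langle x,b_1\rangle$ centralises $A_1$, the group $G$ is not a one-relator group.

\smallskip
\emph{The relator.} Write $\nu_\ell$ for the $\ell$-adic valuation. For $1\le j\le n$, let $m_j$ be the product, over the primes $\ell\mid N$, of the powers of $\ell$ given by
\[
\nu_\ell(m_j)=\begin{cases}\nu_\ell(N/p_j)&\text{if }\ell\mid p_j,\\ 3\nu_\ell(N)&\text{otherwise.}\end{cases}
\]
For $j<n$, the ratio $m_{j+1}/m_j$ is an integer whose prime factors divide $p_j$, so it is coprime to $q_j$. Choose an integer $k_j$, coprime to $N$, with $k_jm_{j+1}/m_j\equiv1\pmod{q_j}$. Define
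\[
s_j=k_1\cdots k_{j-1}m_j\quad(1\le j\le n),\qquad
u_j=\frac{s_j-s_{j+1}}{q_j}\quad(1\le j<n),\qquad u_n=\frac{s_n}{q_n}.
\]
Then $x^{s_j}$ generates $A_j$ modulo $x^N$, and $u_j$ is a multiple of $s_j$ for $j<n$. Abbreviate $q=q_n$, $a=x^{u_n}$ and $b=b_n$, so that $a^q=x^{s_n}$. Every prime $\ell\mid q$ satisfies $\nu_\ell(u_n)\ge2\nu_\ell(N)\ge\nu_\ell(Nq)$. Hence
\begin{equation}\label{eq:power}
a\text{ is a power of }a^q\text{ in every quotient of $F$ in which }x^{Nq}=1.
\end{equation}
Now define words
\[
w_n=ab,\qquad w_j=x^{u_j}w_{j+1}^{\,q_{j+1}/q_j}\quad(1\le j<n),\qquad w=w_1^{q_1}x^{-s_1}.
\]

We check that $w\in R$ by showing that $w_j\in A_jb_j$ and $w_j^{q_j}=x^{s_j}$ in $G$, by downward induction on $j$. For $j=n$ this holds because $a\in A_n$, by \eqref{eq:power}. If it holds for $j+1$, then $w_{j+1}^{\,q_{j+1}/q_j}$ lies in $A_{j+1}b_j$, so it commutes with $x^{u_j}\in A_j$. Thus $w_j\in A_jb_j$ and $w_j^{q_j}=x^{q_ju_j+s_{j+1}}=x^{s_j}$.

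In the other direction, the single relation $w=1$ implies
\begin{equation}\label{eq:roots}
w_j^{q_j}=x^{s_j}\qquad(1\le j\le n).
\end{equation}
For $j=1$ this is the relation itself. If it holds for some $j<n$, then $w_j$ commutes with $x^{s_j}$, hence with $x^{u_j}$, and so $w_{j+1}^{q_{j+1}}=(x^{-u_j}w_j)^{q_j}=x^{s_{j+1}}$. The case $j=n$ reads $(ab)^q=a^q$. In particular, $a^q$ commutes with $b$.

\smallskip
\emph{Two relators suffice.} We show by downward induction that, in $F/\ncl{w,x^N}$, we have $w_j\in A_jb_j$ and $[A_j,b_j]=1$. The first assertion holds for $j=n$ by \eqref{eq:power}. For $j<n$ it follows from the two assertions for $j+1$. By \eqref{eq:roots}, the element $w_j$ commutes with a generator of $A_j$, so the first assertion implies the second. Therefore $R=\ncl{w,x^N}$ and $d_F(R)=2$.

\smallskip
\emph{The class of $w$ generates $R_{\ab}$.} Let $H=F/\ncl{w}[R,R]$, and let $Q$ be the image of $R$ in $H$. Then $Q$ is an abelian normal subgroup with quotient $G$, and it is the normal closure of $x^N$. We must show that $Q=1$.

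Put $c=[a,b]\in Q$. Modulo $c$, the relation $(ab)^q=a^q$ becomes $b^q=1$, and $b^q=y^N$ is conjugate to $x^N$. So $Q$ is also the normal closure of $c$. The element $a^q$ commutes with $a$ and $b$, hence with $c$. The action of $H$ on $Q$ factors through $G$, where $a$ is a power of $a^q$. Therefore $a$ commutes with $c$, and
\[
c^q=[a^q,b]=1.
\]
It follows that the exponent of $Q$ divides $q$, so $x^{Nq}=1$ in $H$. By \eqref{eq:power}, $a$ is a power of $a^q$ in $H$ itself. Thus $c=1$ and $Q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
A finitely generated virtually free group is the fundamental group of a finite graph of finite groups \cite{KPS}. Let $T$ be the corresponding Bass--Serre tree for $G$, and let $K$ be the subgroup generated by the elements of finite order. Then $G/K$ is free of rank $\beta(G)=\dim H_1(G;\Q)$.

Let $d$ be the rank of $F$. Since $R\ne1$ and $F$ is Hopfian, we have $d\ge\beta(G)+1$. Since $R_{\ab}$ is cyclic, the image of $R$ in $F_{\ab}$ is a cyclic group. Hence $d=\beta(G)+1$.

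\smallskip
\emph{Removing free factors.} Splitting along the edges with trivial group gives $G=G_1*\dots*G_s*\Phi$. Here $\Phi$ is free, and each $G_i$ is the fundamental group of a graph of groups whose vertex and edge groups are all finite and nontrivial. By Grushko's theorem \cite[Chapter IV]{LS}, there is a decomposition $F=F_1*\dots*F_s*F'$ whose factors map onto the respective factors of $G$. Each $F_i$ has rank at least $\beta(G_i)+1$, because $G_i$ has torsion. So $s\le1$.

If $s=1$, then $F'\to\Phi$ is an isomorphism, and $R$ is the normal closure of $R_1=\ker(F_1\to G_1)$. The retraction $F\to F_1$ maps $R$ onto $R_1$, so $(R_1)_{\ab}$ is cyclic, and it suffices to treat $F_1/R_1$. We may therefore assume that either $G$ is free or all vertex and edge stabilisers in $T$ are nontrivial.

\smallskip
\emph{Some primitive element of $F$ fixes a vertex of $T$.} This is a standard folding argument. Suppose that it is false. Subdividing a Cayley tree of $F$, we obtain a tree $S$ with a free cocompact $F$-action and an equivariant map $f\colon S\to T$ taking edges to edges. Choose such a pair with the fewest orbits of edges. The map $f$ is not injective, since $R\neq1$ acts trivially on $T$. So two distinct edges $[z,z_1]$ and $[z,z_2]$ have the same image. They lie in different orbits, because $F$ acts freely on $S$ and without inversions on $T$.

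If $z_1$ and $z_2$ were in different orbits, folding the two edges in $F\backslash S$ would be a homotopy equivalence, contradicting minimality. So $z_2=gz_1$ for some $g\in F$, and $g$ fixes $f(z_1)$. The element $g$ is represented in $F\backslash S$ by a closed path that crosses some edge exactly once. It is therefore primitive, a contradiction.

\smallskip
We can thus write $F=\langle x\rangle*E$, where $x$ has finite order $N$ in $G$. The free group $E$ has rank $\beta(G)$ and maps onto $G/K$, so it maps isomorphically. Hence the preimage of $K$ in $F$ is $L=\ncl{x}$. If $G$ is free, then $K=1$ and $R=\ncl{x}$, as required. From now on all stabilisers in $T$ are nontrivial.

\smallskip
\emph{The homology of $K$.} The group $L$ is free on the conjugates $exe^{-1}$ with $e\in E$, so $L_{\ab}\cong\Z E$. The presentation $K=L/R$ gives an exact sequence of $\Z E$-modules
\[
0\longrightarrow H_2(K)\longrightarrow R/[L,R]\longrightarrow\Z E\longrightarrow K_{\ab}\longrightarrow0.
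\]
The module $R/[L,R]$ is cyclic. Let $\lambda\in\Z E$ be the image of a generator. Since $x^N\in R$, we have $N=\mu\lambda$ for some $\mu\in\Z E$. Comparing greatest and least terms in a bi-invariant order on $E$ shows that $\lambda=N'e$, with $e\in E$ and $N'$ a divisor of $N$. In particular, $\lambda$ has trivial annihilator, so $H_2(K)=0$. Moreover, $K_{\ab}\cong(\Z/N')E$.

As $K$ is generated by vertex stabilisers, it is the fundamental group of a tree of finite abelian groups. A homomorphism from one vertex group to $\Q/\Z$ extends over this tree one vertex at a time, because $\Q/\Z$ is injective. So every finite subgroup of $G$ embeds in $K_{\ab}$. It follows that $|N'|=N$ and
\begin{equation}\label{eq:Kab}
K_{\ab}=\bigoplus_{e\in E}\langle exe^{-1}\rangle\cong\bigoplus_{e\in E}\Z/N.
\end{equation}

\smallskip
\emph{The finite subgroups are cyclic.} Let $P$ be the free product of copies of $\Z/N$ indexed by $E$. The natural map $P\to K$ is an isomorphism on $H_1$ and is onto on $H_2$. Stallings' theorem \cite{St65} says that such a map induces isomorphisms of the quotients by all terms of the lower central series. Consequently every homomorphism from $P$ to a pro-$\ell$ group factors through $P\to K$.

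Let $\ell$ be a prime and let $D\le K$ be a finite $\ell$-group. Its image in \eqref{eq:Kab} is supported on a finite set $J\subset E$. Let $\Pi$ be the free pro-$\ell$ product of the Sylow $\ell$-subgroups of the factors of $P$ indexed by $J$. The projection $P\to\Pi$ gives a map $K\to\Pi$, which induces the corresponding projection of \eqref{eq:Kab}. Every finite subgroup of a free pro-$\ell$ product of finitely many groups is conjugate into a factor \cite{HR}. So the image of $D$ in \eqref{eq:Kab} lies in a single summand.

Let $\rho\colon F\to\C^\times$ send $x$ to a primitive $N$th root of unity and kill $E$. It factors through $G$, since the image of $R$ in $L_{\ab}$ is $N\Z E$. It is injective on each summand of \eqref{eq:Kab}, so its kernel in $G$ contains no element of prime order. Thus $\rho$ is injective on every finite subgroup of $G$, and these subgroups are cyclic.

\smallskip
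\emph{The rank of $F$ is at most two.} Let $\C_\rho$ be the module defined by $\rho$. Every stabiliser in $T$ acts nontrivially on it, so $H_*(G;\C_\rho)=0$ by the Mayer--Vietoris sequence. In the exact sequence
\[
\C_\rho\otimes_{\Z G}R_{\ab}\longrightarrow H_1(F;\C_\rho)\longrightarrow H_1(G;\C_\rho)=0,
\]
the first term has dimension at most $1$ and the second has dimension $d-1$. So $d\le2$. If $d=1$, then $R=\ncl{x^N}$. It remains to treat $F=F(x,t)$.

\smallskip
\emph{The staircase.} The elements $tx^k$ have infinite order in $G$, so they act hyperbolically on $T$. Replace $t$ by one of them whose translation length, say $n+1$, is least. Let $u$ be a vertex fixed by $x$. Number the vertices $v_i$ of the axis of $t$ consecutively, so that $v_0$ is the one nearest to $u$ and $tv_i=v_{i+n+1}$. Let $C$ be the stabiliser of $v_0$ in $\langle x\rangle$. For $0\le i\le n+1$, let $A_i$ and $B_i$ be the stabilisers of $v_i$ in $C$ and in $tCt^{-1}$ respectively.

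The groups $A_i$ decrease from $A_0=C$, and the groups $B_i$ increase to $B_{n+1}=tCt^{-1}$. By \eqref{eq:Kab} we have $A_i\cap B_i=1$. Both groups lie in the cyclic stabiliser of $v_i$, so they commute and their orders $p_i$ and $q_i$ are coprime. In particular, $A_{n+1}=B_0=1$.

Form a graph from $[u,v_0]\cup[v_0,v_{n+1}]$ by identifying $v_{n+1}$ with $v_0$ by means of $t$. Give each vertex and edge of $[u,v_0]$ its stabiliser in $\langle x\rangle$. Give $v_i$ the group $A_i\times B_i$, and give $[v_i,v_{i+1}]$ the group $A_{i+1}\times B_i$. Let $G'$ be the fundamental group of this graph of groups, and let $T'$ be its Bass--Serre tree. Collapsing $[u,v_0]$ produces the circle \eqref{eq:circle}. So $G'=F/R'$, where $R'$ has the form \eqref{eq:R} once we discard the redundant relators with $p_i=1$ or $q_i=1$.

The natural map $G'\to G$ is injective on vertex groups and comes with an equivariant map $T'\to T$. We claim that $T'\to T$ is locally injective. This requires two things at each vertex, with vertex group $V$. First, each incident edge group must be the full stabiliser in $V$ of the corresponding edge of $T$. This follows from the definitions, because a subgroup of $A_i\times B_i$ is the product of its intersections with the two factors. Second, these edges of $T$ must lie in different $V$-orbits. There are three cases to check.

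At a vertex of $[u,v_0]$ other than $u$, the edge pointing towards $u$ is fixed by $V$, so it is alone in its orbit.

At $v_i$ with $1\le i\le n$, suppose that the two edges of the axis lie in one $V$-orbit. Since $V$ is abelian, they have the same stabiliser in $V$. This stabiliser contains both $A_i$ and $B_i$, so $V$ fixes both edges, a contradiction.

At $v_0$, suppose that $gv_1=v_{-1}$ for some $g\in C$. Then $tg$ takes $v_0$ to $v_{n+1}$ and $v_1$ to $v_n$. If $n=0$, it inverts an edge. If $n\ge1$, it moves $v_1$ a distance $n-1$, contrary to the choice of $t$.

This proves the claim, so $T'\to T$ is injective. The kernel of $G'\to G$ therefore acts trivially on $T'$. It lies in a vertex group, so it is trivial, and $R=R'$.
\end{proof}

\begin{remark}
(i) If the $p_i$ strictly decrease and the $q_i$ strictly increase, and $n\ge1$, then every edge group of \eqref{eq:circle} is proper in both adjacent vertex groups. So $G$ has $n+1$ conjugacy classes of maximal finite subgroups, whereas the groups \eqref{eq:bbmn} have two. An example with three is
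\[
\langle x,t\mid x^{30},\ [x^5,tx^6t^{-1}],\ [x^{15},tx^2t^{-1}]\rangle.
\]

(ii) Ivanov's example shows that the hypothesis on finite subgroups cannot be dropped from Theorem \ref{thm:main}(ii).

(iii) The gap in all our examples is $1$. We have not been able to decide whether a finite presentation with cyclic relation module can need more than two relators. Theorem \ref{thm:main} shows that this does not happen for virtually free groups with abelian finite subgroups.
\end{remark}

A \emph{D2 complex} is a finite connected complex $X$ of dimension at most three for which the boundary map $C_3(\widetilde X)\to C_2(\widetilde X)$ is split injective. Wall \cite{Wa} asked whether such a complex must have the homotopy type of a finite $2$-complex. A counterexample was announced in \cite{OAI}, and others appear in \cite{BBMN,Iv}. Those in \cite{BBMN} are stated conditionally on a nonvanishing result for twisted homology, \cite[Corollary 2.3]{OAI}.

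Every relation gap in Theorem \ref{thm:main} gives a counterexample as well. We follow the argument of \cite{BBMN}, in which the construction of the $3$-complex goes back to Dyer (see \cite{Ha}). We prove the case of the nonvanishing result that we need by Howie's tower method \cite{Ho}, so the corollary is unconditional.

\begin{corollary}\label{cor:d2}
Let $F$ have rank $d$, and let $G=F/R$ with $R$ as in \eqref{eq:R} and $n\ge1$. Then there is a \textup{D2} complex $X$ with $d+4$ cells such that $\pi_1(X)=G$ and $\chi(X)=2-d$. Every finite connected $2$-complex $Z$ with $\pi_1(Z)=G$ satisfies $\chi(Z)\ge3-d$. Hence $G$ has deficiency $d-2$, and no finite $2$-complex is homotopy equivalent to $X$.
\end{corollary}

\begin{proof}
Let $Y$ be the complex of the presentation of $G$ with relators $w$ and $x^N$, and let $e_1,e_2$ be the corresponding basis of $C_2(\widetilde Y)$. As $w$ generates the relation module, $e_2-\lambda e_1$ is a cycle for some $\lambda\in\Z G$. By the Hurewicz theorem this cycle is represented by a sphere, and we attach a $3$-cell to $Y$ along it to form $X$. The cycle is part of a basis of $C_2(\widetilde Y)$, so $X$ is a D2 complex with the stated properties.

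Let $\rho\colon G\to\C^\times$ send $x$ to a primitive $N$th root of unity and the other basis elements to $1$. It is nontrivial on all vertex and edge groups of the circle \eqref{eq:circle}. The remaining generators contribute $d-2$ loops with trivial edge group. Hence $H_0(G;\C_\rho)=0$ and $\dim H_1(G;\C_\rho)=d-2$, which gives
\[
\chi(Z)=2-d+\dim H_2(Z;\C_\rho).
\]

Suppose that $H_2(Z;\C_\rho)=0$. We may take $Z$ to be simplicial. Let $M$ be the complex of $\langle x\mid x^N\rangle$, triangulated so that the inclusion $\langle x\rangle\to G$ is induced by a simplicial map $M\to Z$. Consider the simplicial factorisations $M\to Z'\to Z$ of this map in which $M\to Z'$ is onto and $H_2(Z';\C_\rho)=0$. Vanishing of $H_2$ passes to subcomplexes of a $2$-complex, so the image of $M$ in $Z$ gives one such factorisation. Choose one for which $Z'$ has as many vertices as possible.

If $H_1(Z';\Q)\ne0$, then $Z'$ has a connected infinite cyclic cover. The twisted boundary map of the cover in degree two is a matrix over $\C[\tau^{\pm1}]$ that becomes injective when $\tau=1$. It is therefore injective, so the twisted $H_2$ of the cover vanishes. The complex $M$ lifts to the cover, because $\pi_1(M)$ is finite. By maximality, the image of the lift maps bijectively to $Z'$ on vertices, and hence isomorphically onto $Z'$. This gives a section of the cover, which is impossible.

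Thus $H_1(Z';\Q)=0$ and $\chi(Z')\ge1$. On the other hand, $\rho$ is nontrivial on $\pi_1(Z')$, so $H_0(Z';\C_\rho)=0$ and $\chi(Z')=-\dim H_1(Z';\C_\rho)\le0$. This contradiction shows that $\chi(Z)\ge3-d$, and $Y$ attains this bound.
\end{proof}

\subsection*{Declaration of AI usage} The results and text of this note were produced by Claude, an AI model.

\end{document}
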